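\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}

\begin{document}

\title{An Elementary Classification of the Operator Algebras of
Unitary Commutation Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power and Solel classified the operator algebras $\cA_u$ and $\cL_u$
of a unitary commutation relation $u$ up to isometric isomorphism. We
give a short proof of their theorem by linear algebra, using only
Fourier coefficients of degree at most two. The proof shows that the
same invariant classifies the algebras $\cA_u$ up to bounded
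isomorphism.
\end{abstract}

\section{Introduction}

A family of $n$ creation operators on full Fock space generates, in the
norm and weak* topologies, the noncommutative counterparts $\cA_n$ and
$\cL_n$ of the disc algebra and $H^\infty$. These algebras remember the
number $n$ \cite{Pop,DP98}. Now take two such families, of sizes $n$
and $m$, linked by
\[
L_{e_i}L_{f_j}=\sum_{k,l}u_{(i,j),(k,l)}L_{f_l}L_{e_k},
\]
with $u$ a unitary matrix. One asks how much of $u$ is remembered by
the resulting algebras $\cA_u$ and $\cL_u$.

Permutation matrices give the algebras of single vertex rank 2 graphs,
which were studied by Kribs and Power \cite{KP} and by Power \cite{Po}.
The general answer is due to Power and Solel \cite[Theorem 5.10 and
Remark 5.11]{PS}. Up to isometric isomorphism, either algebra determines
$u$ exactly up to a unitary change of basis in each family and an
exchange of the two families. We reprove this as Theorem~\ref{main},
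where we also show that the isomorphism need not be assumed isometric.

The proof in \cite{PS} is geometric. It computes the character space,
isolates a subset called the core, and extends Voiculescu's
automorphisms of $\cA_n$ to $\cA_u$ so as to move interior points of
the core to the origin. An isomorphism that fixes the origin is then
analysed by a Schwarz lemma argument from \cite{Po}. Gurevich \cite{G}
carried the character space method to subproduct systems over
$\mathbb N^2$, where further hypotheses are needed. In related
classification problems the origin is fixed by the disc trick of
Davidson, Ramsey and Shalit \cite{DRS}, or by the recent two-circle
trick of Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS}. The
proof below does not fix the origin, and it uses no character spaces,
automorphism groups or holomorphic maps.

There are two main steps. After the definitions in Section 2, we show
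in Section 3 that the linear part $T$ of any continuous isomorphism is
invertible and preserves the quadratic relations, whatever the constant
terms may be. The closest antecedent is the theorem of Bell and Zhang
\cite{BZ} that isomorphic connected graded algebras, finitely generated
in degree one, are isomorphic as graded algebras. They too count
generators at a character and then discard constant and higher order
terms. For quadratic relations a single cancellation replaces their
induction.

The map $T$ is not yet known to respect the two families of generators.
In Section 4 we encode each division into two families by an
involution, and show that the relations force the sum and the
difference of these involutions to have scalar squares. One of the two
is then invertible, and it corrects $T$ to a map that respects the
families. The formal identities for two involutions used here are
familiar from the theory of pairs of projections
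\cite[Section I.4.6]{K}. A polar decomposition makes the corrected map
unitary, and the theorem follows in Section 5. No result from the works
just cited is used in its proof.

\section{Preliminaries}

Let $E=\bC^n$ and $F=\bC^m$, where $n,m\ge1$, with orthonormal bases
$\{e_i\}$ and $\{f_j\}$. We regard the unitary matrix $u$ as the operator
\[
u:E\otimes F\to F\otimes E,\qquad
u(e_i\otimes f_j)=\sum_{k,l}u_{(i,j),(k,l)}f_l\otimes e_k .
\]
Put $X(k,l)=E^{\otimes k}\otimes F^{\otimes l}$, with
$X(0,0)=\bC\xi_0$, and $\cF_u=\bigoplus_{k,l\ge0}X(k,l)$. Vectors in
$X(k,l)$ have \emph{degree} $k+l$, so the vectors of degree one form
the space $V=E\oplus F$.

For $\zeta\in X(k,l)$ and $e\in E$, set $L_e\zeta=e\otimes\zeta$. For
$f\in F$, the vector $L_f\zeta$ is obtained from $f\otimes\zeta$ by
applying $u^*$ successively $k$ times, to carry the first factor past
the copies of $E$. Thus $x\otimes\zeta\mapsto L_x\zeta$ defines unitaries
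\begin{equation}\label{unitaries}
E\otimes X(k,l)\to X(k+1,l),\qquad F\otimes X(k,l)\to X(k,l+1).
\end{equation}
Write $L_{e+f}=L_e+L_f$. A \emph{polynomial} is an element of the unital
algebra generated by the $L_x$, $x\in V$. The algebras $\cA_u$ and
$\cL_u$ are the norm closure and the weak* closure of the polynomials.

Define $\mu_u$ on $V\otimes V$ by $\mu_u(x\otimes y)=L_xL_y\xi_0$. This
map is the identity on $E\otimes E$, $E\otimes F$ and $F\otimes F$, and
it is $u^*$ on $F\otimes E$. Its kernel is therefore
\[
R_u=\{t-ut:\ t\in E\otimes F\}\subseteq V\otimes V .
\]
The commutation relations, which are immediate from the definition of
$L_f$, say that
\begin{equation}\label{relations}
\sum_i L_{x_i}L_{y_i}=0\qquad\text{whenever}\qquad
\sum_i x_i\otimes y_i\in R_u .
\end{equation}

For $a\in\cL_u$ write $a\xi_0=a_0\xi_0+a_1+a_2+\cdots$, where
$a_0\in\bC$ and $a_k$ has degree $k$ for $k\ge1$. Each map
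$a\mapsto a_k$ is weak* continuous, with values in a finite dimensional
space. For $a,b\in\cL_u$ we have
\begin{align}
(ab)_1&=a_0b_1+b_0a_1,\label{one}\\
(ab)_2&=a_0b_2+b_0a_2+\mu_u(a_1\otimes b_1).\label{two}
\end{align}
When $a$ is a polynomial this is seen by comparing degrees in
$a(b\xi_0)$. The general case follows because both sides are weak*
continuous in $a$.

Throughout, $v:E'\otimes F'\to F'\otimes E'$ is a second unitary, where
$E'=\bC^{n'}$, $F'=\bC^{m'}$ and $V'=E'\oplus F'$. If the roles of $E'$
and $F'$ are exchanged, then $v$ is replaced by
$v^*:F'\otimes E'\to E'\otimes F'$, whose matrix is
\[
\tilde v_{(i,j),(k,l)}=\bar v_{(l,k),(j,i)} .
\]
As in \cite{Po,PS}, unitary matrices $u,v\in M_n(\bC)\otimes M_m(\bC)$
are \emph{product unitary equivalent} if
$(P\otimes Q)v=u(P\otimes Q)$ for some unitaries $P\in M_n(\bC)$ and
$Q\in M_m(\bC)$. An isomorphism $\cA_u\to\cA_v$ is \emph{graded} if it
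maps $\{L_x:x\in V\}$ onto $\{L_y:y\in V'\}$.

\begin{definition}
An invertible linear map $S:V\to V'$ is \emph{admissible} if
$(S\otimes S)R_u\subseteq R_v$. It is \emph{split} if
$\{S(E),S(F)\}=\{E',F'\}$.
\end{definition}

\section{The linear part of an isomorphism}

\begin{proposition}\label{linear}
Let $\Psi$ be a bounded isomorphism $\cA_u\to\cA_v$ or a weak*
continuous isomorphism $\cL_u\to\cL_v$. Then $Tx=\Psi(L_x)_1$ defines
an admissible map $T:V\to V'$.
\end{proposition}

\begin{proof}
By (\ref{one}), the elements $a$ with $\Psi(a)_1\in T(V)$ form a unital
subalgebra. It is closed in the relevant topology and contains every
$L_x$, so it is the whole domain of $\Psi$. Since $\Psi$ is onto and
$(L_y)_1=y$ for $y\in V'$, we obtain $T(V)=V'$. In particular
$\dim V\ge\dim V'$. The inverse of $\Psi$ is continuous in the same
sense as $\Psi$, by the open mapping theorem (applied to the preadjoint
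in the weak* case). Hence also $\dim V'\ge\dim V$, and $T$ is invertible.

Define linear maps on $V$ by $\chi(x)=\Psi(L_x)_0$ and
$Dx=\Psi(L_x)_2$. Let $r=\sum_i x_i\otimes y_i\in R_u$ and put
\[
s=\sum_i\bigl(\chi(x_i)y_i+\chi(y_i)x_i\bigr)\in V .
\]
By (\ref{relations}) we have $\sum_i\Psi(L_{x_i})\Psi(L_{y_i})=0$.
According to (\ref{one}) and (\ref{two}), the coefficients of degree
one and two in this equation are
\[
Ts=0,\qquad Ds+\mu_v\bigl((T\otimes T)r\bigr)=0 .
\]
The first equation gives $s=0$. The second then gives
$(T\otimes T)r\in\ker\mu_v=R_v$.
\end{proof}

\section{Separating the two families of generators}

\begin{proposition}\label{split}
If there is an admissible map $T:V\to V'$, then there is a split
admissible map $S:V\to V'$.
\end{proposition}

\begin{proof}
Let $J=I_E\oplus(-I_F)$ and $J'=I_{E'}\oplus(-I_{F'})$, and put
$H=T^{-1}J'T$. Since $J^2=H^2=I$, the operators $K_\pm=J\pm H$ satisfy
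\begin{equation}\label{pair}
K_+^2+K_-^2=4I,\qquad HK_\pm=\pm K_\pm J,\qquad JK_\pm^2=K_\pm^2J .
\end{equation}

The operator $J\otimes I+I\otimes J$ vanishes on $E\otimes F$ and on
$F\otimes E$, and hence on $R_u$. Likewise $J'\otimes I+I\otimes J'$
vanishes on $R_v$. As $T$ is admissible, it follows that
$H\otimes I+I\otimes H$ vanishes on $R_u$. So if $K$ is either of
$K_\pm$, then $(K\otimes I)r=-(I\otimes K)r$ for $r\in R_u$. Applying
$K\otimes I$ and $I\otimes K$ in turn to this equation gives
\begin{equation}\label{square}
(K^2\otimes I)r=-(K\otimes K)r=(I\otimes K^2)r\qquad(r\in R_u).
\end{equation}

Since $K^2$ commutes with $J$, it leaves $E$ and $F$ invariant. Take
$r=e\otimes f-u(e\otimes f)$ in (\ref{square}) and compare the
components in $E\otimes F$ of the two outer terms. We find that
\[
K^2e\otimes f=e\otimes K^2f\qquad(e\in E,\ f\in F).
\]
As $E$ and $F$ are nonzero, this forces $K^2=cI$ for a scalar $c$.

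By the first identity in (\ref{pair}) we can choose the sign in
$K=K_\pm$ so that $c\ne0$. Then $S=TK$ is invertible, and
(\ref{square}) shows that
\[
(S\otimes S)r=-c\,(T\otimes T)r\in R_v\qquad(r\in R_u).
\]
Finally $J'S=THK=\pm TKJ=\pm SJ$. Thus $S$ carries the eigenspaces $E,F$
of $J$ onto the eigenspaces $E',F'$ of $J'$, in one order or the other.
\end{proof}

To make $S$ unitary we write out the admissibility condition. Let $S$
be any split invertible map, with restrictions $A:E\to S(E)$ and
$B:F\to S(F)$. Put $w=v$ if $S(E)=E'$, and $w=v^*$ if $S(E)=F'$. In
both cases $R_v=\{t'-wt':t'\in S(E)\otimes S(F)\}$. Since
\[
(S\otimes S)(t-ut)=(A\otimes B)t-(B\otimes A)ut\qquad(t\in E\otimes F),
\]
the map $S$ is admissible if and only if
\begin{equation}\label{intertwine}
w(A\otimes B)=(B\otimes A)u .
\end{equation}
Let $P$ and $Q$ be the matrices whose rows list the coordinates of the
vectors $Ae_i$ and $Bf_j$ respectively. Then (\ref{intertwine}) reads
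\begin{equation}\label{matrix}
(P\otimes Q)v=u(P\otimes Q)\qquad\text{or}\qquad
(P\otimes Q)\tilde v=u(P\otimes Q),
\end{equation}
according as $w=v$ or $w=v^*$.

\begin{lemma}\label{polar}
If there is a split admissible map, then there is a unitary one.
\end{lemma}

\begin{proof}
In the notation above, take polar decompositions $A=A_0|A|$ and
$B=B_0|B|$. Equation (\ref{intertwine}) becomes
\[
\bigl[w(A_0\otimes B_0)\bigr]\,\bigl[\,|A|\otimes|B|\,\bigr]
=\bigl[(B_0\otimes A_0)u\bigr]\,\bigl[u^*(|B|\otimes|A|)u\bigr].
\]
Each side is a unitary times a positive invertible operator. By
uniqueness of the polar decomposition,
$w(A_0\otimes B_0)=(B_0\otimes A_0)u$. So the split unitary
$A_0\oplus B_0$ is admissible.
\end{proof}

\section{Isomorphic algebras}

The next lemma is the easy direction of the classification. The
construction is the one in \cite[Lemma 5.5]{PS}.

\begin{lemma}\label{spatial}
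If $U:V\to V'$ is unitary, split and admissible, then there is a
unitary $W:\cF_u\to\cF_v$ with $WL_xW^*=L_{Ux}$ for all $x\in V$.
\end{lemma}

\begin{proof}
Define $W$ on the standard orthonormal basis of $\cF_u$ by
\[
L_{e_{i_1}}\cdots L_{e_{i_k}}L_{f_{j_1}}\cdots L_{f_{j_l}}\xi_0
\ \longmapsto\
L_{Ue_{i_1}}\cdots L_{Ue_{i_k}}L_{Uf_{j_1}}\cdots L_{Uf_{j_l}}\xi_0 .
\]
Whether $U(E)$ is $E'$ or $F'$, repeated use of (\ref{unitaries}) shows
that the vectors on the right form an orthonormal basis of $\cF_v$. So
$W$ is unitary. Clearly $WL_{e_i}=L_{Ue_i}W$. To apply $L_{f_j}$ to a
basis vector, one moves it past the factors $L_e$ by means of
(\ref{relations}). Since $U$ is admissible, the operators $L_{Ux}$
satisfy the same relations. Hence $WL_{f_j}=L_{Uf_j}W$ as well.
\end{proof}

\begin{theorem}\label{main}
For unitary matrices $u\in M_n(\bC)\otimes M_m(\bC)$ and
$v\in M_{n'}(\bC)\otimes M_{m'}(\bC)$, the following are equivalent.
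\begin{enumerate}
\item[(i)] $\cA_u$ and $\cA_v$ are isometrically isomorphic.
\item[(ii)] $\cA_u$ and $\cA_v$ are isomorphic by a graded isometric map.
\item[(iii)] Either $(n,m)=(n',m')$ and $u$ is product unitary
equivalent to $v$, or $(n,m)=(m',n')$ and $u$ is product unitary
equivalent to $\tilde v$.
\item[(iv)] $\cL_u$ and $\cL_v$ are isomorphic by an isometric weak*
continuous map.
\item[(v)] $\cA_u$ and $\cA_v$ are isomorphic by a bounded map.
\item[(vi)] $\cL_u$ and $\cL_v$ are isomorphic by a weak* continuous map.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{matrix}), condition (iii) says exactly that there is a unitary
split admissible map $V\to V'$. Given such a map, conjugation by the
unitary $W$ of Lemma~\ref{spatial} yields (ii) and (iv). It is trivial
that (ii) implies (i), that (i) implies (v), and that (iv) implies (vi).

If (v) or (vi) holds, then Proposition~\ref{linear} provides an
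admissible map. Proposition~\ref{split} replaces it by a split one, and
Lemma~\ref{polar} by a unitary split one. Hence (iii) holds.
\end{proof}

For $(n,m)=(n',m')$, the equivalence of (i)--(iv) is
\cite[Theorem 5.10]{PS}. The equality $\{n,m\}=\{n',m'\}$ contained in
(iii) is \cite[Remark 5.11]{PS}. Conditions (v) and (vi) are additions
to that theorem.

\begin{remark}
The argument constructs a graded isomorphism from a given isomorphism,
but it does not factor the given one. For the description of all
isometric automorphisms of $\cA_u$, which is a separate result, we
refer to \cite[Theorem 5.12]{PS}.
\end{remark}

\end{document}
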